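\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}

\title[A short proof of the $C^1$-triangulation theorem]
{A short proof of the $C^1$-triangulation theorem for semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ohmoto and Shiota that every locally
closed, locally semialgebraic set has a triangulation with a $C^1$ realization.
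We run the classical construction of a triangulation, cutting along the real
parts of all complex roots, and then raise the barycentric coordinates to high
powers. The same proof gives a $C^k$ realization for every finite $k$.
For closed and bounded sets the result transfers to any real closed field.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the $C^1$-triangulation theorem of
Ohmoto--Shiota \cite{OS} by a direct construction. We use no stratification,
no tube, no wing lemma and no earlier triangulation theorem.

We first fix the terminology. The word {\it semialgebraic} has its usual
meaning. As in \cite{OS}, a set $X\subset\R^m$ is {\it locally semialgebraic}
if it meets every closed ball in a semialgebraic set, and a map on $X$ is
{\it locally semialgebraic} if it is semialgebraic on every compact
semialgebraic subset. (In \cite{OS} the word `locally' is then dropped; we keep
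it.) Such a map is {\it of class $C^k$} if it extends to a locally
semialgebraic $C^k$ map on a locally semialgebraic open neighborhood of $X$.
Simplices are closed, $\Int(\sigma)$ is the relative interior of $\sigma$, and
$s_+=\max\{s,0\}$.

\subsection{$C^k$ triangulation}
A {\it triangulation} of $X$ is a pair $(K,f)$, where $K$ is a locally finite
simplicial complex and $f:|K|\to X$ is a homeomorphism which is semialgebraic
on each simplex. It is {\it compatible} with a subset of $X$ if that subset is
a union of sets $f(\Int(\sigma))$. We prove the following.

\begin{thm}\label{main}
Let $X\subset\R^m$ be a locally closed, locally semialgebraic set and let
$k\ge1$ be an integer. Then $X$ has a triangulation $(K,f)$ such that $|K|$ is
a closed polyhedron in $\R^{2m+2}$ and $f:|K|\to X$ is of class $C^k$.
\end{thm}

The case $k=1$ is the main theorem of \cite{OS}. The proof has two parts.

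{\it Cutting.} Call a function on an open simplex {\it sectorial} if it is zero
or if its logarithm, as a function of the logarithms of the barycentric
coordinates, is holomorphic and Lipschitz on a complex strip. This property
survives products, sums without cancellation, and taking roots of polynomials
whose roots do not collide. The classical construction of a triangulation needs
only these operations, provided that one cuts along the real parts of all
complex roots. So it yields a sectorial realization.

{\it Flattening.} A continuous semialgebraic function on a simplex which is
sectorial in the interior becomes $C^k$ after the substitution
$t_i\mapsto t_i^N$ with $N$ large. One substitution treats all faces at once.

\subsection{Earlier work}
The statement of Theorem \ref{main} is known; our contribution is the proof.
Ohmoto and Shiota start from a triangulation and modify it in tubes around the
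strata of a bad set, lowering the dimension of that set at each step (see the
example in \S\ref{general}). Czapla and Paw{\l}ucki \cite{CP} gave another
proof for $k=1$ and closed bounded sets. They first obtain a Lipschitz
triangulation with Whitney's condition (A), cf.\ \cite{Cz}, and then improve it.
The case $k\ge2$, asked in \cite{OS}, was settled by Paw{\l}ucki in the long
paper \cite{P1}, and in \cite{P2} for non-compact sets. The results of
\cite{CP,P1,P2} hold in arbitrary o-minimal structures and give further
properties of the triangulation. Our argument uses polynomials, and we make no
claim for other structures.

Several ingredients are borrowed. The lifting of a triangulation through a
projection is classical \cite{L}, \cite[\S9.2]{BCR}. Real parts of complex
roots serve as centers in the preparation theorems of Parusi\'nski \cite{Pa}
and Lion--Rolin \cite{LR}. Following roots over a domain on which the
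discriminant has no zero is the idea of Jung's method. Power substitutions are
used for $C^k$ parametrizations by Cluckers--Pila--Wilkie \cite{CPW}. The
closest idea is that of Binyamini--Novikov \cite{BN}, who cover a set by charts
that extend holomorphically to sectors and then apply Cauchy's estimates. Their
charts come from the theory of complex cells and may overlap. Here we observe
that the classical induction already produces such charts, and that they fit
together into a triangulation.

Real closed fields and the application to integration are discussed in
Section~\ref{last}.

\section{Preliminary}

\subsection{Two standard facts}
Apart from the Tarski--Seidenberg theorem, we need only the following from
semialgebraic geometry.

\begin{lem}\label{standard}
Let $B$ be a compact semialgebraic set.
\begin{enumerate}
\item[(a)] {\rm ({\bf Tietze's theorem} \cite[Prop.~2.6.9]{BCR})}
A continuous semialgebraic function on a closed semialgebraic subset of $B$
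extends to a continuous semialgebraic function on $B$.
\item[(b)] {\rm ({\bf {\L}ojasiewicz's inequality} \cite[Cor.~2.6.7]{BCR})}
If $u,v$ are continuous semialgebraic functions on $B$ and
$u^{-1}(0)\subset v^{-1}(0)$, then $|v|\le C|u|^\alpha$ for some $C,\alpha>0$.
\end{enumerate}
\end{lem}

By (b), applied to $|t-t'|$ and $U(t)-U(t')$ on $B\times B$, every continuous
semialgebraic function $U$ on $B$ is H\"older.

\subsection{Sectorial functions}
Let $\sigma$ be a simplex with barycentric coordinates $t_0,\dots,t_d$. For
$z\in\R^{d+1}$, let $[z]$ be the point of $\Int(\sigma)$ with
$t_i=e^{z_i}/\sum_j e^{z_j}$. A {\it strip} is a set
$T_\epsilon=\{z\in\C^{d+1}\mid |\im z|<\epsilon\}$ with $\epsilon>0$.

\begin{definition}
A function $u:\Int(\sigma)\to\C$ is {\it sectorial} if either $u\equiv0$, or
$z\mapsto u([z])$ extends to a nowhere vanishing holomorphic function on some
strip, again denoted by $u$, such that $du/u$ is bounded.

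A map to $\R^p$ is sectorial if its components are. A map to the polyhedron
$|L|$ of a complex $L$ is sectorial if its barycentric coordinates are. A map
defined on $|K|$ is sectorial if it is so on $\Int(\sigma)$ for every
$\sigma\in K$.
\end{definition}

A real sectorial function on $\Int(\sigma)$ has constant sign. Since strips are
convex, a nonzero sectorial function has a holomorphic and Lipschitz logarithm.
In particular
\begin{equation}\label{lip}
|\log u(z)-\log u(\re z)|\le C\,|\im z| .
\end{equation}

\begin{lem}\label{rules}
The following hold on $\Int(\sigma)$.
\begin{enumerate}
\item[(a)] Constants are sectorial. So are products of sectorial functions, and
their quotients with nonzero denominator.
\item[(b)] If $u,v$ are sectorial, $u\ge0$ and $\re v\ge0$, then $u+v$ is
sectorial.
\item[(c)] An affine function which is non-negative on $\sigma$ is sectorial.
\item[(d)] A sectorial map $g:\Int(\sigma)\to|L|$ takes values in
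$\Int(\tau)$ for a single $\tau\in L$. If $u$ is sectorial on $\Int(\tau)$,
then $u\circ g$ is sectorial.
\end{enumerate}
\end{lem}

\begin{proof}
(a) is clear.

(b) We may assume $u,v\not\equiv0$. At real points $|\arg(v/u)|\le\pi/2$, so by
\eqref{lip} we have $|\arg(v/u)|\le2\pi/3$ on a thin strip. There
$|u+v|\ge\frac12(|u|+|v|)$, while $|d(u+v)|\le C(|u|+|v|)$.

(c) The ratios $t_j/t_i=e^{z_j-z_i}$ are sectorial. By (a) and (b), so are
$t_i=(\sum_j t_j/t_i)^{-1}$ and all combinations of the $t_i$ with
non-negative coefficients.

(d) Each barycentric coordinate $g_w$ of $g$ is identically zero or everywhere
positive, and $\tau$ is spanned by the vertices $w$ of the second kind. The map
$\lambda=(\log g_w)_{w\in\tau}$ is real at real points, where
$g([z])=[\lambda(z)]$. It has bounded derivative, and by \eqref{lip} it sends a
thin enough strip into any given strip. Now use the chain rule.
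\end{proof}

By (c) and (d), a sectorial map on $|K|$ remains sectorial when $K$ is
subdivided.

\subsection{Roots}
Let $Q=Y^n+a_1Y^{n-1}+\dots+a_n$. Let $\D_n\subset\Z[a_1,\dots,a_n]$ consist of
$a_1,\dots,a_n$ and all minors of the Sylvester matrix of $Q$ and $Q'$. If $Q$
has $r$ distinct complex roots, this matrix has rank
$2n-1-\deg\gcd(Q,Q')=n-1+r$. So for $a\in\C^n$ the number $r$ depends only on
which members of $\D_n$ vanish at $a$.

\begin{lem}\label{roots}
{\rm ({\bf Root lemma})}
Let $a:\Int(\sigma)\to\R^n$ be such that $D\circ a$ is sectorial for all
$D\in\D_n$. Then the roots of $Q$ are given by sectorial functions
$w_1,\dots,w_r$, no two of which agree at any point. In particular, every
continuous root of $Q$ on $\Int(\sigma)$ is one of the $w_i$.
\end{lem}

\begin{proof}
Extend all $D\circ a$ to a common strip $T_\epsilon$. By the identity theorem
the extensions are $D(a(z))$, and each vanishes everywhere or nowhere. Hence
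the number of distinct roots is constant on $T_\epsilon$. By continuity of
roots, they are locally continuous functions with constant multiplicities. They
are holomorphic, because a root of multiplicity $\mu$ is a simple root of
$Q^{(\mu-1)}$. As $T_\epsilon$ is simply connected, they form global functions
$w_1,\dots,w_r$. These descend to $\Int(\sigma)$, since $Q$ is constant on the
fibers of $z\mapsto[z]$, which are lines.

Either $a_n$ has no zero, or the function $0$ is one of the $w_i$. So a root
$w=w_i\not\equiv0$ vanishes nowhere, and it remains to bound $dw/w$. Put
$a_0=1$. At each point, the two largest terms of $\sum_j a_jw^{n-j}=0$ differ
in modulus by a factor of at most $n$. So at each point
$$
\Bigl|\,\log|w|-\frac1{j-i}\log\Bigl|\frac{a_j}{a_i}\Bigr|\,\Bigr|\le\log n
\qquad\text{for some $i<j$ with $a_i,a_j\not\equiv0$.}
$$
The functions $\log|a_j/a_i|$ are Lipschitz on $T_\epsilon$. Hence the image
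under $\log|w|$ of a ball of radius $\epsilon/2$ in $T_\epsilon$ is covered by
at most $n^2$ intervals, of length independent of the ball. This image is
connected, so $\log|w|$ has uniformly bounded oscillation on these balls. By
the gradient estimate for harmonic functions, its gradient is bounded on
$T_{\epsilon/2}$. That is, $dw/w$ is bounded there.
\end{proof}

\section{Proof -- Cutting and flattening}

\subsection{A relative statement}\label{general}
It costs nothing to carry along a map and some subsets.

\begin{thm}\label{relative}
Let $X$ and $k$ be as in Theorem \ref{main}. Let $\varphi:X\to\R^p$ be a
continuous locally semialgebraic map and $\A$ a finite family of locally
semialgebraic subsets of $X$. Then $X$ has a triangulation $(K,f)$ compatible
with $\A$ such that $|K|$ is a closed polyhedron in $\R^{2m+2}$ and
$\varphi\circ f$ is of class $C^k$.
\end{thm}

Theorem \ref{main} follows by taking for $\varphi$ the inclusion of $X$ in
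$\R^m$.

The following example explains the method; it is not used in the proof. The
function
$$\varphi(x,y)=\frac{x^3y}{x^4+y^2},\qquad\varphi(0,0)=0,$$
is continuous, and analytic off the origin. No radial change
$\chi(w)=\eta(|w|)\,w/|w|$ makes it $C^1$, since
$\rd_y(\varphi\circ\chi)(r,0)=1/r$ for every $\eta$. (Thus
\cite[Lemma~3.5]{OS}, in the numbering of the arXiv version, appears to need a
further hypothesis.) The trouble comes from the complex poles $y=\pm ix^2$.
Cut the plane along their real part $y=0$, and along $x=0$. On each closed
quadrant the power substitution gives $\pm x^{3N}y^N/(x^{4N}+y^{2N})$, which is
$C^k$ for $N>2k$.

\subsection{Cutting}

\begin{prop}\label{cut}
Let $P_1,\dots,P_r$ be real polynomials on $\R^m$ and $B\subset\R^m$ a bounded
set. There are a finite complex $K$ and a continuous semialgebraic injection
$h:|K|\to\R^m$ such that $B\subset h(|K|)$ and all $P_i\circ h$ are sectorial.
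\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Discard the constant
$P_i$. After a linear change of coordinates and multiplication by constants,
each $P_i(x,y)$ is monic in $y$, where $(x,y)\in\R^{m-1}\times\R$. Choose $M$
with $|y|\le M$ on $B$, and put $P=y(y^2-M^2)\prod P_i$. Let
$\zeta_1,\dots,\zeta_n$ be the complex roots of $P(x,\cdot)$, counted with
multiplicity. Their real parts in increasing order,
$\xi_1\le\dots\le\xi_n$, are continuous semialgebraic functions of $x$. Put
$\delta_j=\xi_{j+1}-\xi_j$.

\smallskip\noindent
(1) {\it The base.} By the theorem on symmetric polynomials,
$$
Q(x,Y)=\prod_{1\le i_1,i_2,i_3,i_4\le n}
\Bigl(Y-\tfrac12(\zeta_{i_1}+\zeta_{i_2}-\zeta_{i_3}-\zeta_{i_4})\Bigr)
$$
is a real polynomial. The roots of $P$ include $0$ and are stable under
conjugation. Hence
\begin{equation}\label{list}
\zeta_i,\quad \xi_j-\zeta_i,\quad \delta_j\qquad\text{are all roots of $Q$.}
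\end{equation}
Apply the induction hypothesis to the projection of $B$ and to the members of
$\D_{n^4}$ evaluated at the coefficients of $Q$. We get $g:|L|\to\R^{m-1}$, and
through $g$ we regard functions of $x$ as functions on $|L|$.

On each open simplex of $L$, Lemma \ref{roots} applies to $Q$. Thus every
continuous root of $Q$ is sectorial there. Moreover the distinct roots of $Q$
never meet, so each has constant multiplicity as a root of $P_i$. Therefore,
over each open simplex, $P_i$ is a product of factors $y-\zeta$ with $\zeta$
continuous.

\smallskip\noindent
(2) {\it The lifting.} Let $L'$ be the barycentric subdivision of $L$. Let
$\hat\xi_j$ be the function which is affine on the simplices of $L'$ and equals
$\xi_j$ at its vertices, and put $\hat\delta_j=\hat\xi_{j+1}-\hat\xi_j\ge0$.
Then $\hat\delta_j$ and $\delta_j$ have the same zeros. Indeed, let $\tau\in L$.
If the sectorial function $\delta_j$ vanishes on $\Int(\tau)$, both functions
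vanish on $\tau$. Otherwise $\delta_j>0$ on $\Int(\tau)$, in particular at the
barycenter, and so $\hat\delta_j>0$ on $\Int(\tau)$.

The convex polytopes
$$
C_{\tau',j}=\{(\hat x,\hat y)\in\tau'\times\R\mid
\hat\xi_j(\hat x)\le\hat y\le\hat\xi_{j+1}(\hat x)\}
\qquad(\tau'\in L',\ 1\le j<n)
$$
and their faces form a cell complex. Let $K$ be its barycentric subdivision,
and define
$$
h\bigl(\hat x,\ \hat\xi_j(\hat x)+\theta\hat\delta_j(\hat x)\bigr)
=\bigl(g(\hat x),\ \xi_j(\hat x)+\theta\delta_j(\hat x)\bigr)
\qquad(0\le\theta\le1).
$$
Since $\hat\delta_j$ and $\delta_j$ have the same zeros, $h$ is well defined
and injective. Its graph is semialgebraic and compact, so $h$ is continuous.
Its image contains $B$, because $\xi_1\le-M$ and $\xi_n\ge M$.

\smallskip\noindent
(3) {\it No cancellation.} Let $\sigma\in K$ lie in $C_{\tau',j}$. By Lemma
\ref{rules}(c), the projection $\Int(\sigma)\to|L|$ is sectorial. By (d), it
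takes values in one open simplex $\Int(\tau)$ of $L$, and the continuous roots
of $Q$ on $\Int(\tau)$ pull back to sectorial functions. Let $y$ be the last
component of $h$. By (1), it suffices to show that $y-\zeta$ is sectorial on
$\Int(\sigma)$ for each continuous root $\zeta$ of $P$ on $\Int(\tau)$.

If $\delta_j=0$ on $\Int(\tau)$, then $y-\zeta=\xi_j-\zeta$ and we are done by
\eqref{list}. Otherwise $\theta=(\hat y-\hat\xi_j)/\hat\delta_j$ and
$1-\theta=(\hat\xi_{j+1}-\hat y)/\hat\delta_j$ are quotients of non-negative
affine functions, hence sectorial. Now $\re\zeta$ never lies strictly between
$\xi_j$ and $\xi_{j+1}$. By connectedness, either $\re\zeta\le\xi_j$ throughout
$\Int(\tau)$, or $\re\zeta\ge\xi_{j+1}$ throughout. Write accordingly
$$
y-\zeta=\theta\delta_j+(\xi_j-\zeta)
\qquad\text{or}\qquad
\zeta-y=(1-\theta)\delta_j+(\zeta-\xi_{j+1}).
$$
Both summands are sectorial by \eqref{list}. The first is non-negative and the
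second has non-negative real part. So Lemma \ref{rules}(b) applies.
\end{proof}

\begin{prop}\label{sect}
Let $X$, $\varphi$, $\A$ be as in Theorem \ref{relative}. Then $X$ has a
triangulation $(K,h)$ compatible with $\A$, with $K$ a countable abstract
complex, such that $\varphi\circ h$ is sectorial. If $X$ is compact, $K$ is
finite.
\end{prop}

\begin{proof}
Suppose first that $X$ is compact. Apply Proposition \ref{cut} in $\R^{m+p}$ to
the graph $B$ of $\varphi$, taking as $P_i$ the coordinates and the polynomials
which describe $B$ and the members of $\A$. Each $P_i$ has constant sign on the
image of each open simplex. So the preimage of $B$ is a closed union of open
simplices, that is, a subcomplex. Restrict to it and project $B$ onto $X$.

In general, put $\rho(x)=|x|+1/\dist(x,\overline X-X)$, omitting the second
term if $X$ is closed. This function is continuous and proper on $X$, and it is
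semialgebraic on the intersection of $X$ with any closed ball. So the sets
$X_i=\rho^{-1}[i,i+1]$ are compact and semialgebraic. Put
$$E_0=\bigsqcup_{i\text{ even}}X_i,\qquad E_1=\bigsqcup_{i\text{ odd}}X_i,
\qquad Z=E_0\cap E_1 .$$
The compact case gives a triangulation $(K_0,h_0)$ of $E_0$, compatible with
$Z$ and with the traces of $\A$, such that $\varphi\circ h_0$ is sectorial. Let
$L_0$ be the subcomplex corresponding to $Z$. After a barycentric subdivision,
each simplex of $K_0$ is a join $\alpha*\beta$, where $\alpha\in L_0$ and
$\beta$ is disjoint from $|L_0|$. Here and below a factor of a join may be
empty.

For odd $i$, only finitely many barycentric coordinates of $h_0^{-1}$ are
nonzero on $Z\cap X_i$. Extend them to $X_i$ by Lemma \ref{standard}(a), append
them to $\varphi$, and apply the compact case to $X_i$. We get a triangulation
$(K_1,h_1)$ of $E_1$, compatible with $Z=h_1(|L_1|)$ and with the traces of
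$\A$, such that $\varphi\circ h_1$ and the homeomorphism
$g=h_0^{-1}\circ h_1:|L_1|\to|L_0|$ are sectorial. By Lemma \ref{rules}(d),
$g^{-1}(\alpha)$ is a finite subcomplex of $L_1$ for each $\alpha\in L_0$.

Replace each simplex $\alpha*\beta$ of $K_0$ by the abstract join
$g^{-1}(\alpha)*\beta$. This gives a locally finite complex $K_0'$ with
$K_0'\cap K_1=L_1$, and a homeomorphism
$$
G:|K_0'|\to|K_0|,\qquad
G\bigl((1-\theta)a+\theta b\bigr)=(1-\theta)g(a)+\theta b
\quad(a\in g^{-1}(\alpha),\ b\in\beta).
$$
On an open simplex of $K_0'$, the functions $\theta$ and $1-\theta$ are
non-negative and affine, and the coordinates of $a$ and $b$ are quotients of
such functions. So $G$ is sectorial by Lemma \ref{rules}, and hence so is
$\varphi\circ h_0\circ G$. Take $K=K_0'\cup K_1$, with $h=h_0\circ G$ on
$|K_0'|$ and $h=h_1$ on $|K_1|$. The two maps agree on $|L_1|$.
\end{proof}

\subsection{Flattening}

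\begin{lem}\label{flat}
Let $u$ be a continuous semialgebraic function on a $d$-simplex $\sigma$ which
is sectorial on $\Int(\sigma)$. Using barycentric coordinates, define
$U(t)=(\sum t_i)\,u(t/\sum t_i)$ on $[0,\infty)^{d+1}$, with $U(0)=0$. If the
integers $N_0,\dots,N_d$ are all large enough, then
$$F(s)=U\bigl((s_0)_+^{N_0},\dots,(s_d)_+^{N_d}\bigr)$$
is of class $C^k$ on $\R^{d+1}$.
\end{lem}

\begin{proof}
All estimates $O(\cdot)$ are uniform on bounded subsets of the open orthant
$(0,\infty)^{d+1}$. Put $t_i=e^{z_i}$ and
$\Theta_i=t_i\,\rd/\rd t_i=\rd/\rd z_i$. By \eqref{lip}, $u$ is bounded on a
strip. So Cauchy's estimates give $\Theta^\beta U=O(1)$ for every multi-index
$\beta$. By Lemma \ref{standard}(b) and homogeneity, $U$ is H\"older on bounded
sets with a fixed exponent $\alpha\in(0,1]$. We claim that
\begin{equation}\label{decay}
\Theta^\beta U=O\bigl(t_i^{\alpha/2^{|\beta|}}\bigr)
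\qquad\text{whenever }\beta_i>0 .
\end{equation}
This is Landau's interpolation argument. For $W=\Theta^\beta U$ and
$0<\eta\le1$, Taylor's formula in $z_j$ gives
$$
\Theta_jW(t)=\frac{W(t_0,\dots,e^\eta t_j,\dots,t_d)-W(t)}{\eta}+O(\eta).
$$
If the numerator is $O(t_i^c)$, the choice $\eta=\min\{1,t_i^{c/2}\}$ yields
$\Theta_jW=O(t_i^{c/2})$. For $W=U$ and $j=i$ the numerator is $O(t_i^\alpha)$.
For any $j$ it is $O(t_i^c)$ as soon as $W=O(t_i^c)$. So \eqref{decay} follows
by induction on $|\beta|$.

Take all $N_i\ge2^{k+1}(k+2)/\alpha$, and let $1\le|\gamma|\le k+1$. On the open
orthant $s_i\,\rd/\rd s_i=N_i\Theta_i$. Hence $s^\gamma\rd^\gamma F$ is a
linear combination of those $\Theta^\beta U$ for which $\beta\le\gamma$ and
$\beta$ has the same support as $\gamma$. Let $s_i$ be the smallest of the
coordinates with $\gamma_i>0$. By \eqref{decay},
$$
\rd^\gamma F=O\bigl(s_i^{\,N_i\alpha/2^{k+1}-(k+1)}\bigr)=O(s_i).
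$$
Thus for $|\gamma|\le k$ the function $\rd^\gamma F$ is Lipschitz on bounded
subsets of the open orthant. It extends to a continuous function $F_\gamma$ on
the closed orthant, and $F_\gamma=0$ on $\{s_j=0\}$ if $\gamma_j>0$.

Extend $F_\gamma$ to $\R^{d+1}$ by
$F_\gamma(s)=F_\gamma((s_0)_+,\dots,(s_d)_+)$, so that $F_0=F$. For
$|\gamma|<k$, the increment of $F_\gamma$ along a segment parallel to the
$j$-th axis is the integral of $F_{\gamma+e_j}$. This holds in the open
orthant, then in the closed orthant by continuity, and then everywhere because
$F_{\gamma+e_j}=0$ where $s_j\le0$. So $\rd_jF_\gamma=F_{\gamma+e_j}$, and $F$
is $C^k$.
\end{proof}

\subsection{Proof of Theorem \ref{relative}}\label{end}
Take $(K,h)$ from Proposition \ref{sect} and subdivide $K$ barycentrically.
Give each vertex $v$ the {\it color} $c(v)\in\{0,\dots,m\}$ equal to the
dimension of the simplex whose barycenter it is. The vertices of a simplex
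then have distinct colors.

As $K$ is locally finite, we can choose for each vertex $v$ an integer $N_v>k$
which is large enough for Lemma \ref{flat}, for every component of
$\varphi\circ h$ and every simplex containing $v$. In barycentric coordinates,
put
$$
\chi(t)=\Bigl(t_v^{2N_v}\Big/\sum_w t_w^{2N_w}\Bigr)_v\,,\qquad
f=h\circ\chi .
$$
The map $\chi$ is a semialgebraic homeomorphism of each simplex. Indeed, the
only preimage of $t'$ is $((\mu t'_v)^{1/(2N_v)})_v$, where $\mu>0$ is the
unique number for which these coordinates sum to $1$. So $(K,f)$ is a
triangulation compatible with $\A$. By Lemma \ref{flat}, $\varphi\circ f$ is
$C^k$ on each closed simplex. It remains to place $K$ in $\R^{2m+2}$ and to
write down an extension.

\smallskip\noindent
(1) {\it The polyhedron.} Name the vertices by distinct positive integers. Let
$(a_c,b_c)_{0\le c\le m}$ be the coordinates of $\R^{2m+2}$, and put
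$b=\sum b_c$. Place $v$ at the point where $(a_{c(v)},b_{c(v)})=(1,v)$ and the
other coordinates are $0$, and extend affinely over simplices. On a simplex we
have $(a_c,b_c)=(t_w,wt_w)$ if it has a vertex $w$ of color $c$, and
$(a_c,b_c)=(0,0)$ otherwise. So this map is injective on $|K|$.

Let $n_v$ be the least vertex equal or adjacent to $v$. Then $b\ge n_v$ on
every simplex containing $v$. By local finiteness, only finitely many $v$ have
$n_v$ below a given bound. So a bounded set meets only finitely many simplices,
and $|K|$ is embedded as a closed polyhedron.

Define semialgebraic $C^k$ functions on $\R^{2m+2}$ by
$$
q_v=a_c^2-(b_c-va_c)^2-(n_v-b)_+^{k+1},\qquad c=c(v).
$$
On a simplex containing $v$ we have $q_v=t_v^2$. On any other simplex
$q_v\le0$, since $(w-v)^2\ge1$ for $w\ne v$. Thus $(q_v)_+=t_v^2$ on $|K|$. On
a bounded subset of $\R^{2m+2}$, all but finitely many $q_v$ are negative.

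\smallskip\noindent
(2) {\it The extension.} We identify a simplex with its set of vertices. For
$\tau\in K$, let $F_\tau$ be the $\R^p$-valued $C^k$ map which Lemma \ref{flat}
associates with $\varphi\circ h|_\tau$. Put
$H_\tau=F_\tau((q_v)_{v\in\tau})$ and $H_\emptyset=0$, and define on
$\R^{2m+2}$
$$
H=\sum_{\sigma\in K}\ \sum_{\tau\subset\sigma}(-1)^{\#(\sigma-\tau)}H_\tau,
\qquad S=\sum_v(q_v)_+^{N_v}.
$$
Where $q_v\le0$ we have $H_\tau=H_{\tau-\{v\}}$, so the inner sum vanishes
there if $v\in\sigma$. Hence on a bounded set only finitely many $\sigma$ and
$v$ contribute, and $H$ and $S$ are locally semialgebraic and $C^k$. At a point
of a simplex $\kappa\in K$, only the faces $\sigma$ of $\kappa$ contribute, and
inclusion--exclusion gives
$$H=H_\kappa=S\cdot(\varphi\circ h\circ\chi).$$
Therefore $H/S$ is a locally semialgebraic $C^k$ extension of $\varphi\circ f$
to the open neighborhood $\{S>0\}$ of $|K|$. \qed

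\section{Real closed fields and integration}\label{last}

\subsection{Real closed fields}
Holomorphic functions were used only to verify the construction, which is
itself algebraic. This allows us to change the field. As in \cite{CP,P1}, we
consider closed and bounded sets, since a general real closed field is not a
countable union of bounded intervals.

\begin{thm}\label{rcf}
Let $R$ be a real closed field and $k\ge1$. Let $X\subset R^m$ be a closed and
bounded semialgebraic set, $\varphi:X\to R^p$ a continuous semialgebraic map,
and $\A$ a finite family of semialgebraic subsets of $X$. Then there are a
finite complex $K$ in $R^{2m+2}$ and a semialgebraic homeomorphism
$f:|K|\to X$, compatible with $\A$, such that $\varphi\circ f$ extends to a
semialgebraic $C^k$ map on an open semialgebraic neighborhood of $|K|$.
\end{thm}

\begin{proof}
Fix $m$, $p$, $k$ and $\#\A$. Say that a set, or the graph of a map, has
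{\it complexity} at most $c$ if it is a Boolean combination of sign conditions
on at most $c$ polynomials of degree at most $c$.

Let first $R=\R$, and let the data have complexity at most $c$. Below,
`bounded' means bounded in terms of $c$. The induction in Proposition \ref{cut}
has $m+p$ steps. Each step involves a bounded number of polynomials of bounded
degree and two barycentric subdivisions. So the number of simplices of $K$ is
bounded, and by quantifier elimination so is the complexity of $h$. The
exponent $\alpha$ in Lemma \ref{standard}(b) can be chosen to depend only on
the number of variables and the degrees of the polynomials describing $B$ and
the graphs of $u$ and $v$ \cite{BM}. So the $N_v$ can be taken bounded. Hence
the number of simplices and the complexities of $f$ and $H/S$ are at most some
$c'=c'(c)$.

The assertion that all data of complexity at most $c$ admit a solution with
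these bounds is a first-order sentence in the language of ordered fields. It
holds in $\R$, and therefore in $R$ by the Tarski--Seidenberg principle.
\end{proof}

\subsection{Remarks}

\begin{rem}
({\bf Integration})
In \cite[\S4]{OS}, the integral of a form over a compact semialgebraic set $X$
is defined by pulling the form back through a $C^1$ realization. Two
triangulations $(K_1,f_1)$ and $(K_2,f_2)$ are compared there by means of a
common $C^1$ refinement. Theorem \ref{relative} provides one: take
$\varphi=(id_X,f_1^{-1},f_2^{-1})$, and let $\A$ consist of the images of the
simplices of $K_1$ and $K_2$. So the variant \cite[Thm.~3.1]{OS}, in which the
complex is prescribed in advance and which we do not prove, is not needed for
this purpose.
\end{rem}

\begin{rem}
({\bf $C^\infty$ realizations})
Proposition \ref{sect} and the estimate \eqref{decay} do not involve $k$. Let
$\psi(s)=e^{-1/s}$ for $s>0$ and $\psi(s)=0$ for $s\le0$, and use $\psi(s_i)$
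in place of $(s_i)_+^{N_i}$ in Lemma \ref{flat}. Then
$s_i^2\,\rd/\rd s_i=\Theta_i$, and \eqref{decay} gives
$\rd^\gamma F=O(s_i^{-2|\gamma|}e^{-\alpha/(2^{|\gamma|}s_i)})=O(s_i)$ for all
$\gamma\ne0$, with $s_i$ chosen as before. So $F$ is $C^\infty$. Make the same
replacement in \S\ref{end}, and replace $r_+^{k+1}$ by $r\psi(r)$ in the
definition of $q_v$. We obtain a homeomorphism $|K|\to X$ with a $C^\infty$
extension, which in general is no longer locally semialgebraic. For subanalytic
sets in low dimensions, see \cite{FGP}.
\end{rem}

\end{document}
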